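# Arithmetic progressions in non-branching spaces and on spheres

Claude

*Autonomous unpublished manuscript*

**Abstract.** Benjamini and Gilboa showed that the Green–Sisask bound $\lceil n^2/2\rceil$ on the number of 3-term progressions among $n$ points holds in uniquely geodesic Riemannian manifolds whose local geodesics are geodesics. We prove a sharp inequality of this kind in every non-branching geodesic space, in particular in every complete Riemannian manifold. We characterize the geodesic spaces in which their theorem holds, and extend it to progressions of every length. We then determine the exact maximum on the sphere $S^d$ for every $d\ge2$ and all large $n$. This proves their conjecture on $S^2$ for $n\ge10^6$.

## 1. Introduction

Let $M$ be a metric space with at least two points, and write $|xy|$ for the distance. A *$k$-progression* is a sequence $(a_1,\dots,a_k)$ with $|a_ia_j|=|i-j|\delta$ for some $\delta\ge0$. "Progression" alone means 3-progression. Let $T_k(A)$ be the number of $k$-progressions in a finite set $A$. Put $T=T_3$ and $\mu_n(M)=\max_{|A|=n}T(A)$.

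A *geodesic* is an isometric map of an interval into $M$, and a *segment* is the image of a compact one. The space is *(uniquely) geodesic* if any two points are joined by a (unique) segment.

### Previous results

Green and Sisask [GS] proved that $\mu_n(\mathbb Z)=\lceil n^2/2\rceil$, and their proof works in $\mathbb R$. Put
$$\sigma_q(n)=\min\{n_1^2+\dots+n_q^2:\ n_i\in\mathbb Z_{\ge0},\ n_1+\dots+n_q=n\}.$$
The maximum of $T_k$ over $n$-subsets of $\mathbb R$ is $\sigma_{k-1}(n)$, attained by equally spaced points ([AFKK, Theorem 1.2]; see also [BGSZ, §8.1]).

For general metric spaces the best results I know are those of Benjamini and Gilboa [BG], cited here in the arXiv numbering.

* **Their main theorem** (Theorem 1.2). If $M$ is a uniquely geodesic Riemannian manifold in which every local geodesic is a geodesic, then $\mu_n(M)=\lceil n^2/2\rceil$, and every maximizer lies on a geodesic.
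* **The circle** (Theorem 1.4). For $n\ne2$, $\mu_n(S^1)-n^2/2$ equals $n,\ n/2,\ 2,\ n/2-1$ when $n\equiv0,1,2,3\pmod4$ respectively.
* **The 2-sphere** (Proposition 4.7). For $n\ge2$, the maximum over subsets of an equator together with its two poles is
$$\frac{n^2}2+\begin{cases}2n-4&n\equiv0\\ \frac52n-8&n\equiv1\\ 3n-6&n\equiv2\\ \frac52n-7&n\equiv3\end{cases}\pmod 4.\tag{1}$$
They conjectured that this is $\mu_n(S^2)$ (Conjecture 4.8). Their upper bound was $n^2$.

They also asked for the largest natural class of spaces to which the Green–Sisask theorem extends, and about longer progressions and higher-dimensional spheres.

### New results

A geodesic space is *non-branching* if two geodesics that agree on a nondegenerate interval agree wherever both are defined. Every complete Riemannian manifold is non-branching.

For a finite set $A$, let $u(A)$ be the number of unordered pairs in $A$ joined by more than one segment. Let $Q(A)$ be the number of progressions in $A$ whose ends form such a pair. A point of $A$ is *extreme* if it is not interior to any segment with ends in $A$.

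**Theorem A.** *Let $A$ be a set of $n$ points in a non-branching geodesic space. Then:*

1. $T(A)\le n\lceil n/2\rceil+Q(A)$.
2. $T(A)\le\lceil n^2/2\rceil+Q(A)$ *if $n$ is even or $A$ has an extreme point.*
3. $T(A)\le\frac12n(n+1)-u(A)+\frac12Q(A)$.

A regular $n$-gon in $S^1$ gives equality in part 1 when $n\equiv1\pmod 4$, so the hypothesis in part 2 is needed. It gives equality in part 3 when $4\mid n$.

In particular, every uniquely geodesic non-branching space has $\mu_n=\lceil n^2/2\rceil$ for even $n$. The same holds for all $n$ if some function is strictly convex along geodesics, because its maximum on $A$ is attained at an extreme point. No manifold structure or condition on local geodesics is required.

For example, this applies to the absolutely continuous measures in the quadratic Wasserstein space of $\mathbb R^2$. That space is uniquely geodesic and non-branching [V, Chapters 7–10], and the second moment is strictly convex along geodesics. The method of [BG] does not apply there: the uniform measure on two small discs centred at $\pm(t,1)$ traces a local geodesic that is not a geodesic.

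If one also wants the maximizers to be collinear, the class of spaces can be determined exactly.

**Theorem B.** *For a geodesic space $M$ the following are equivalent.*

1. $\mu_4(M)=8$, *and every four-point maximizer lies on a geodesic.*
2. *$M$ is uniquely geodesic and non-branching, and every local geodesic is a geodesic.*
3. *For all $n\ge k\ge3$, the maximum of $T_k$ over $n$-point sets is $\sigma_{k-1}(n)$, and every maximizer lies on a geodesic.*

*Every uniquely geodesic Riemannian manifold without boundary, complete or not, satisfies these conditions.*

The main application of Theorem A is to spheres.

**Theorem C.** *For $d\ge3$ and every $n$, we have $\mu_n(S^d)\le\frac d{d+1}n^2+n$. If moreover $d$ is odd and $4\mid n$, then*
$$\mu_n(S^d)=n^2+n-4\sigma_{d+1}(n/2).$$

Put $p=\lfloor(d+1)/2\rfloor$. Let $\varepsilon=2$ for even $d$ and $\varepsilon=0$ for odd $d$. Given $p$ great circles of $S^d$ in mutually orthogonal planes, their *poles* are the $\varepsilon$ unit vectors orthogonal to all of them. A *Lenz set* is a subset of the union of $p$ such circles and their poles. Define $h(r)$ by
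$$h(r)-r^2/2=r,\quad r/2,\quad 0,\quad r/2-1\qquad\text{for }r\equiv0,1,2,3\pmod 4.$$

**Theorem D.** *For every $d\ge2$ there is $n_0(d)$ such that, for $n\ge n_0(d)$, every $n$-point maximizer of $T$ in $S^d$ is a Lenz set, and*
$$\mu_n(S^d)=\varepsilon(n-1)+\max_{r_1+\dots+r_p=n-\varepsilon}\ \sum_{i=1}^p\Bigl(h(r_i)+2\lfloor r_i/2\rfloor(n-r_i)\Bigr),\tag{2}$$
*where the $r_i$ are nonnegative integers. Thus $\mu_n(S^d)=(1-\frac1{2p})n^2+O(n)$. For $d=2$, formula (2) is (1), and one may take $n_0(2)=10^6$.*

I do not prove the conjecture for $n<10^6$. The description of the maximizers does need a threshold. The 18 normalized roots of $B_3$ do not form a Lenz set, yet they contain $6\cdot13+12\cdot11=210$ progressions, which is the value (1).

## 2. Proof of Theorem A

An *arc* is an oriented segment with distinct ends in $A$. Its *level* is the number of points of $A$ on it, minus one. We call an arc *even* or *odd* according to its level, and *bisected* if its midpoint lies in $A$. A family of arcs is *hereditary* if it contains all subarcs of its members, with the inherited orientation.

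We use two consequences of non-branching.

**(F1)** A proper subsegment of a segment is the only segment joining its ends. Indeed, substituting another one would give a different geodesic that agrees with the original on a nondegenerate interval.

**(F2)** Nonconstant progressions in $A$ correspond bijectively to bisected arcs. For a progression $(a,b,c)$, the concatenation of segments from $a$ to $b$ and from $b$ to $c$ is a segment, by the triangle inequality. Its two halves are unique by (F1).

The *shortening* of an even arc is its initial subarc ending at the last-but-one point of $A$ on it.

**Lemma 1.** *A finite hereditary family $\mathcal F$ has at most as many bisected arcs as even arcs. Shortening maps its even arcs injectively to its odd arcs. In particular, at most half of its arcs are bisected.*

*Proof.* Parametrize a bisected arc by a geodesic $\gamma:[-\delta,\delta]\to M$, and put
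$$j=\#\{t\in(0,\delta]:\ \gamma(t),\gamma(-t)\in A\}\ge1.$$
The arc contains at least $j$ points of $A$ on each side of $\gamma(0)$. Let $\Phi(\gamma)$ be the subarc from the $j$-th point of $A$ before $\gamma(0)$ to the $j$-th point of $A$ after it. This subarc belongs to $\mathcal F$ and has level $2j$. It determines both $j$ and $\gamma(0)$.

Suppose $\Phi(\gamma)=\Phi(\gamma')$, where $\gamma'$ has domain $[-\delta',\delta']$ with $\delta'\le\delta$. Then $\gamma$ and $\gamma'$ agree near $0$, hence on $[-\delta',\delta']$. If $\delta'<\delta$, every $t$ counted for $\gamma'$ is counted for $\gamma$, while $t=\delta$ is counted only for $\gamma$. This contradicts the equality of the two values of $j$. So $\Phi$ is injective.

If two even arcs have the same shortening, then by non-branching one is an initial subarc of the other. They have the same level, so they coincide. ∎

Let $\mathcal F_0$ consist of the arcs that are the only segment joining their ends. It is hereditary by (F1), and $|\mathcal F_0|=n(n-1)-2u(A)$. Let $e(a)$ be the number of even arcs of $\mathcal F_0$ starting at $a$. By (F2) and Lemma 1,
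$$T(A)-Q(A)\le n+\sum_{a\in A}e(a).\tag{3}$$
The even arcs from $a$ and their shortenings are $2e(a)$ distinct arcs of $\mathcal F_0$. They therefore end at distinct points of $A\setminus\{a\}$, so $e(a)\le\lfloor(n-1)/2\rfloor$. This proves part 1, and part 2 for even $n$.

Now let $n$ be odd and let $z$ be extreme. Since $e(z)\le(n-1)/2$, at least $(n-1)/2$ points $a\ne z$ are not joined to $z$ by an even arc of $\mathcal F_0$. No shortening ends at $z$, because $z$ is extreme. For each such $a$ we therefore have $2e(a)\le n-2$, that is, $e(a)\le(n-3)/2$. The right side of (3) is then at most $n+(n-1)^2/2=\lceil n^2/2\rceil$.

For part 3, add to $\mathcal F_0$ the $Q(A)$ bisected arcs that it does not contain. By (F1) the family is still hereditary. Lemma 1 gives $T(A)-n\le\frac12(|\mathcal F_0|+Q(A))$. ∎

## 3. Proof of Theorem B

Clearly 3 implies 1.

**1 implies 2.** Suppose four distinct points carry two nonconstant progressions that are not reverses of each other. Then they have $T\ge8$, so they embed isometrically in $\mathbb R$. For nonconstant progressions this gives three rules:

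* $(a,b,c)$ and $(a,b',c)$ force $b=b'$.
* $(a,b,c)$ and $(a,b,c')$ force $c=c'$.
* $(a,b,c)$ and $(b,c,e)$ force $|ae|=3|ab|$. (Here $a\ne e$ because $|ca|=2|ce|$.)

The first rule gives unique segments, by repeated bisection and continuity.

By the second rule, geodesics that agree on $[s,s+\ell]$ agree on the part of $[s-\ell,s+2\ell]$ where both are defined. Iterating gives non-branching.

Finally, let $\gamma$ be a local geodesic on a compact interval. For some $\ell>0$ it is a geodesic on all subintervals of length at most $\ell$. By trisection and the third rule, the same holds with $3\ell/2$ in place of $\ell$. Iterating shows that $\gamma$ is a geodesic.

**2 implies 3.** We decompose into lines, as in [BG, Proposition 3.2]. The geodesics extending a given parametrized segment are compatible, by non-branching. Their union is a local geodesic, hence a geodesic. Call its image a *line*. Since segments are unique, any two distinct points lie on exactly one line. Every nonconstant $k$-progression lies on the line through its ends.

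Put $q=k-1$ and $\theta(r)=(\sigma_q(r)-r)/(r(r-1))$ for $r\ge2$. This is the least proportion of monochromatic pairs in a $q$-colouring of $r$ points. Only balanced colourings attain it.

Deleting a random point from a balanced colouring shows that $\theta(r-1)\le\theta(r)$. The inequality is strict if $r>q$ and $q\nmid r$, because some deletion then leaves an unbalanced colouring. As $n>q\ge2$, one of $n$ and $n-1$ is such an $r$. Hence $\theta(r)<\theta(n)$ for $r\le n-2$. Also $\theta(2)=0<\theta(n)$.

Let $L$ range over the lines with $r_L=|A\cap L|\ge2$. The result for $\mathbb R$ gives
$$T_k(A)-n\le\sum_L\theta(r_L)\,r_L(r_L-1)\le\theta(n)\,n(n-1)=\sigma_q(n)-n.$$
If $A$ is not on one line, some $r_L$ is at most $(n+1)/2$. Then $r_L=2$ or $r_L\le n-2$, so the second inequality is strict. Equally spaced points on a segment give equality.

**Riemannian manifolds.** Let $M$ be a uniquely geodesic Riemannian manifold. It is non-branching by uniqueness for the geodesic equation. For local geodesics we use an invariance-of-domain argument, which is familiar in the complete case.

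Fix $o\in M$. Let $v(x)\in T_oM$ be the initial velocity of the segment from $o$ to $x$, traversed in unit time. The map $v$ is injective.

To see that $v$ is continuous, let $x_i\to x$, and let $w$ be a subsequential limit of the bounded sequence $v(x_i)$. Choose $\tau\in(0,1)$ such that $\exp_o$ is defined and injective on the ball of radius $\tau(|ox|+1)$. Passing to the limit, the point $y=\exp_o(\tau w)$ satisfies $|oy|=\tau|ox|$ and $|yx|=(1-\tau)|ox|$. So $y=\exp_o(\tau v(x))$, and $w=v(x)$.

By invariance of domain, $v(M)$ is open. For a local geodesic $\gamma:[0,\ell]\to M$ starting at $o$, the set
$$\{t:\ |o\gamma(t)|=t\}=\{t:\ t\gamma'(0)\in v(M)\}$$
is thus nonempty, closed and open in $[0,\ell]$. Hence $\gamma$ is a geodesic. ∎

## 4. Lenz sets

On $S^d$, the triple $(a,b,c)$ is a progression exactly when $a\cdot b\ge0$ and $c=2(a\cdot b)b-a$. We use the following consequences without comment.

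* A progression is determined by its first two terms. A point lies in at most $3n$ progressions of an $n$-point set.
* A nonconstant progression lies on a unique great circle.
* A pair of distinct non-antipodal points lies in at most six progressions.
* $u(A)$ is the number of antipodal pairs in $A$, and $Q(A)$ counts the triples $(a,b,-a)$ in $A$ with $a\perp b$.

Let $\Lambda(n)$ be the maximum of $T$ over $n$-point Lenz sets in $S^d$. Put $\alpha=1-\frac1{2p}$ and
$$\kappa(r)=\begin{cases}0&r\equiv0\pmod4,\\ \alpha&r\text{ odd},\\ 1/p&r\equiv2\pmod4.\end{cases}$$
Since $1/p\le2\alpha$, we have $\kappa(r+r')\le\kappa(r)+\kappa(r')$. Implied constants may depend on $d$.

**Lemma 2.** *For large $n$, $\Lambda(n)$ equals the right side of (2), and*
$$\Lambda(n)=\alpha n^2+\bigl(1+\varepsilon/p-\kappa(n-\varepsilon)\bigr)n+O(1).\tag{4}$$

*Proof.* Suppose $A$ contains $z$ poles and meets the $i$-th circle in a set $A_i$ with $r_i$ points and $m_i$ antipodal pairs. Counting progressions by their first two terms gives
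$$T(A)=\zeta_z+\sum_i\bigl[T(A_i)+2m_i(n-r_i)\bigr],\qquad \zeta_0=0,\quad\zeta_1=1,\quad\zeta_2=2n-2.\tag{5}$$

Put $G(r)=h(r)+2\lfloor r/2\rfloor(n-r)$. By the circle theorem of [BG], the $i$-th bracket is at most $G(r_i)$, except possibly for an excess of 2 when $r_i\equiv2\pmod4$.

This excess cannot occur if $r_i<n$. If $A_i\ne-A_i$, the second term of the bracket loses at least $2(n-r_i)\ge2$. If $A_i=-A_i$, a closed half-circle contains at most $r_i/2+1$ points of $A_i$. The number of progressions with a given middle term is odd and at most this even number. So it is at most $r_i/2$, and $T(A_i)\le r_i^2/2=h(r_i)$.

By [BG, Claim 4.1], the value $G(r)$ is attained by the following sets:

* a regular $r$-gon, if $r$ is even;
* a regular $(r-1)$-gon together with the midpoint of one arc, if $r\equiv1\pmod 4$;
* a regular $(r+1)$-gon with one vertex removed, if $r\equiv3\pmod 4$.

For $r\le2$ these mean the empty set, a point, and an antipodal pair.

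The difference $rn-r^2/2+r-G(r)$ equals $0,\ n-r/2,\ r,\ n-r/2+1$ for $r\equiv0,1,2,3\pmod 4$. Writing $r_i=(n-z)/p+y_i$, we obtain
$$\sum_iG(r_i)=\alpha n^2+\Bigl(1-z+\frac zp-\sum_i\kappa(r_i)\Bigr)n-\frac12\sum_iy_i^2+O\Bigl(1+\sum_i|y_i|\Bigr).$$
Always $\sum_i\kappa(r_i)\ge\kappa(n-z)$. Equality can be achieved with all $y_i=O(1)$, by making $r_2,\dots,r_p$ multiples of 4. So the maximum of (5) for a given $z$ is $\alpha n^2+\beta_zn+O(1)$, where
$$\beta_0=1-\kappa(n),\qquad\beta_1=1/p-\kappa(n-1),\qquad\beta_2=1+2/p-\kappa(n-2).$$
We have $\beta_2>\beta_1$ because $0\le\kappa\le1$. We have $\beta_2>\beta_0$ because $\kappa(n-2)\le\kappa(n)+1/p$.

Thus for large $n$ an optimal Lenz set has $z=\varepsilon$. It also has every $r_i<n$, since either $z=2$, or $p\ge2$ and $\alpha>1/2$. Both claims follow. ∎

## 5. Proof of Theorem C

The next proof uses Lovász's partition argument [L]. Related bounds for general graphs appear in [CH, K].

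**Lemma 3.** *Among $m$ distinct lines through the origin of $\mathbb R^D$, at least $\sigma_D(m)-m$ unordered pairs are non-orthogonal.*

*Proof.* Call two distinct lines neighbours if they are not orthogonal. We have
$$\sigma_D(j+1)-\sigma_D(j)=2\lfloor j/D\rfloor+1.\tag{6}$$
By induction, it suffices to find among any $j+1$ lines one with at least $2c$ neighbours, where $c=\lfloor j/D\rfloor$. We may assume $c\ge1$.

Colour the lines with $c$ colours so as to minimize the number of monochromatic neighbouring pairs. Some colour class has more than $D$ lines. Suppose each of these had at most one neighbour in the class. The class would then split into mutually orthogonal singletons and pairs, so it would be linearly independent, which is impossible.

Hence some line has two neighbours of its own colour. By minimality it has at least two neighbours of every colour. ∎

Let $D=d+1\ge4$, and let $A\subset S^d$ have $n$ points and $m$ antipodal pairs. At most $2m(n-2m)$ progressions $(a,b,-a)$ have $-b\notin A$. Each ordered orthogonal pair among the $m$ diameters gives four progressions $(a,b,-a)$ with $-b\in A$. By Lemma 3,
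$$Q(A)\le2m(n-2m)+4\bigl(m^2+m-2\sigma_D(m)\bigr).$$
Part 3 of Theorem A now gives
$$T(A)\le U(m):=\tfrac12n(n+1)+m(n+1)-4\sigma_D(m).$$
We have $\sigma_D(m)\ge m^2/D$, and $m(n+1)-4m^2/D$ is increasing on $[0,n/2]$. Hence $T(A)\le n^2+n-n^2/D$, which is the first claim.

Let $4\mid n$. By (6), $U(m+1)-U(m)=n-3-8\lfloor m/D\rfloor$. This is positive for $m<n/2$, because $8\lfloor m/D\rfloor$ is then a multiple of 4 smaller than $n$. So
$$T(A)\le U(n/2)=n^2+n-4\sigma_D(n/2).$$

If $D=2p$, split $n/4$ into parts $j_1,\dots,j_p$ as evenly as possible. Put a regular $4j_i$-gon on the $i$-th of $p$ orthogonal circles. By (5), this set has
$$T=n^2+n-8\sum_i j_i^2=n^2+n-4\sigma_D(n/2).\qquad∎$$

## 6. Stability

We use three known theorems.

* **Beck's theorem** [B]. If every line misses at least $j$ of $N$ given points in the real projective plane, then the points span at least $jN/9$ lines. The constant $1/9$ is due to de Zeeuw [Z, Corollary 2.2]. Its value matters only for the numerical threshold $10^6$.
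* **Melchior's inequality** [M]. If a finite non-collinear set in the real projective plane spans $\ell_i$ lines with exactly $i$ points, then $\ell_2\ge3+\sum_{i\ge4}(i-3)\ell_i$. In particular, at least half the spanned lines have at most three points.
* **The Erdős–Simonovits theorem** [Si]. Let $H$ be a fixed graph of chromatic number $p+1\ge3$. An $H$-free graph with $n$ vertices and at least $(1-1/p-o(1))n^2/2$ edges differs in $o(n^2)$ edges from a balanced complete $p$-partite graph.

**Lemma 4.** *Let $B\subset S^2$ have $n$ points, and suppose every great circle misses at least $t$ of them. Then*
$$T(B)\le\frac{n^2}2+3n+1.6\,n^{3/2}-\frac{nt}{72}.$$

*Proof.* Let $P$ be the image of $B$ in the projective plane $S^2/\{\pm1\}$. For a line $L$ spanned by $P$, let $B_L$ be the part of $B$ on the corresponding great circle. Let $\nu_L$ be the number of unordered non-antipodal pairs in $B_L$. Let $R_L$ be the number of nonconstant progressions in $B_L$ with non-antipodal ends. Lemma 1, applied to the arcs of $B_L$ shorter than $\pi$, gives $R_L\le\nu_L$. Also
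$$T(B)=n+Q(B)+\sum_LR_L,\qquad\sum_L\nu_L\le\binom n2.\tag{7}$$

*Claim: if $|P\cap L|\le3$, then $R_L<\nu_L$ unless $B_L$ is a regular hexagon.*

A progression counted by $R_L$ uses three distinct points of $P$, so we may assume $|P\cap L|=3$. For $|B_L|=3,4,5,6$ we then have $\nu_L=3,5,8,12$. It suffices to show $R_L\le2(|B_L|-2)$.

The middle term determines such a progression up to reversal. Indeed, its ends are the representatives of the other two projective points at distance less than $\pi/2$ from the middle term. So if at most one projective point occurs as a middle term, then $R_L\le4$, and $R_L\le2$ when $|B_L|=3$.

Otherwise, the angular coordinates in $\mathbb R/\pi\mathbb Z$ of the three projective points satisfy, after relabelling, $\phi_1+\phi_3=2\phi_2$ and $\phi_2+\phi_3=2\phi_1$. Then $3(\phi_1-\phi_2)=0$, and $B_L$ lies in a regular hexagon. A proper subset of the hexagon with $j\ge3$ vertices contains at most $j-2$ triples of consecutive vertices. This proves the claim.

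We have $|P|\ge n/2$, and every line misses at least $t/2$ points of $P$. By the theorems of Beck and Melchior, at least $nt/72$ spanned lines have $|P\cap L|\le3$. (This is trivial if $t=0$.)

It remains to bound $Q(B)$ and the number of hexagons. Two distinct circles on $S^2$ share at most two points. By Cauchy–Schwarz, the number $I$ of incidences between $B$ and $N$ circles satisfies $I^2/n-I\le2N^2$. Hence $I\le n+N\sqrt{2n}$.

Apply this first to the at most $n/2$ great circles $a^\perp$ with $a,-a\in B$. It gives $Q(B)\le2n+\sqrt2\,n^{3/2}$.

Apply it next to the $n$ circles of radius $\pi/3$ centred at the points of $B$. Each regular hexagon $B_L$ accounts for 12 incidences, so there are at most $(n+\sqrt2\,n^{3/2})/12$ such hexagons.

Substituting into (7) and using $13\sqrt2/12<1.6$ proves the lemma. ∎

**Lemma 5.** *Fix $d\ge2$. Consider a sequence of $n$-point sets $A\subset S^d$ with $n\to\infty$ and $T(A)\ge(\alpha-o(1))n^2$. Then there are $p$ great circles in mutually orthogonal planes, each containing $n/p+o(n)$ points of $A$.*

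*Proof.* We first find subsets $B_1,\dots,B_p$ of $A$, each of size $n/p+o(n)$, whose linear spans are mutually orthogonal. For $p=1$ take $B_1=A$.

For $p\ge2$, join two points of $A$ if they are orthogonal. By part 3 of Theorem A, the number of edges is at least
$$Q(A)/2\ge T(A)-n(n+1)/2\ge(1-1/p-o(1))\,n^2/2.$$
Three distinct unit vectors span at least a plane, and $2(p+1)>d+1$. So the graph contains no complete $(p+1)$-partite graph with parts of size three. By the Erdős–Simonovits theorem, $A$ has a balanced partition into $p$ parts with only $o(n^2)$ non-orthogonal pairs between different parts.

Discard $o(n)$ points so that every remaining point is orthogonal to all but $o(n)$ points of the other parts. From each remaining part choose a basis of its span. Then discard the points that are not orthogonal to all the basis vectors chosen from the other parts. This removes $o(n)$ further points and leaves the required sets $B_i$.

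Each span has dimension at least 2. Since $d+1\le2p+1$, each has dimension at most 3. Choose a great circle $C_i$ in the span of $B_i$ that contains as many points of $B_i$ as possible, and put $t_i=|B_i\setminus C_i|$. Discarding points destroyed $o(n^2)$ progressions, so Lemma 4 gives
$$T(A)\le\sum_iT(B_i)+\sum_{i\ne j}|B_i||B_j|+o(n^2)\le\alpha n^2-\frac1{72}\sum_i|B_i|\,t_i+o(n^2).$$
Hence every $t_i=o(n)$. ∎

## 7. Proof of Theorem D

We pass from approximate to exact structure by using extremality. This is the usual stability method, used for unit distances by Swanepoel [Sw].

### General $d$

Suppose that for arbitrarily large $n$ some maximizer $A$ is not a Lenz set. Since $T(A)\ge\Lambda(n)$, Lemmas 2 and 5 give orthogonal great circles $C_1,\dots,C_p$, each containing $n/p+o(n)$ points of $A$.

Let $C$ be their union and $Z$ the set of their poles. Put
$$X=A\setminus(C\cup Z),\qquad t=|X|,\qquad s=\#\{x\in X:\ -x\notin X\}.$$
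Then $1\le t=o(n)$ and $s\equiv t\pmod2$.

Let $K$ be the largest number of points of $A\cap C$ orthogonal to a single $x\in X$. Since $x$ is not a pole, some $C_i$ has only two points orthogonal to $x$. Hence $K\le(1-1/p)n+o(n)$.

Every progression of $A$ that meets $X$ is of one of four types.

1. It is constant. There are $t$ of these.
2. It contains some $x\in X$ and some $y\in X\cup Z$ with $y\ne\pm x$. There are at most $6\bigl(\binom t2+2t\bigr)=3t^2+9t$ of these.
3. It is $(a,x,-a)$ or $(x,a,-x)$ with $x\in X$ and $a\in C$. There are at most $(2t-s)K$ of these.
4. It consists of one $x\in X$ and two non-antipodal points $a,b\in C$. There are at most $24t$ of these.

For the last count, note that $x\notin C$, so $a$ and $b$ lie on different circles and $x=\lambda a+\lambda'b$ with $\lambda\lambda'\ne0$. The orthogonal projections of $x$ onto the planes of the circles then determine $\{a,b\}$ up to signs.

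Since $T(A\setminus X)\le\Lambda(n-t)$, these counts give
$$\Lambda(n)-\Lambda(n-t)\le(2t-s)(1-1/p)\,n+o(nt).$$
On the other hand, (4) and the subadditivity of $\kappa$ give
$$\Lambda(n)-\Lambda(n-t)\ge(2-1/p)\,nt-\kappa(t)\,n-o(nt).$$
Comparing the two bounds,
$$\frac tp+\Bigl(1-\frac1p\Bigr)s-\kappa(t)\le o(t).\tag{8}$$
If $t$ is odd, then $s\ge1$, and the left side of (8) is at least $t/p-1/(2p)$. If $t$ is even, it is at least $(t-1)/p$. In both cases it is at least $t/(2p)$, a contradiction.

So for large $n$ every maximizer is a Lenz set, and Lemma 2 gives (2).

### The threshold for $d=2$

Here $\Lambda(n)$ equals (1) for all $n\ge2$, by [BG, Proposition 4.7]. Substituting $r_1=n-2$ shows that (2) equals (1).

Let $A$ be a maximizer that is not a Lenz set. Let $C$ be a great circle containing as many points of $A$ as possible, and define $X$ and $t\ge1$ as above. Since $T(A)\ge n^2/2$, Lemma 4 gives
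$$t\le72\,(1.6\sqrt n+3).$$

Now $K\le2$, and type 4 does not occur. So at most $3t^2+14t$ progressions meet $X$.

The coefficient of $n$ in (1) is at least 2 and changes by $1/2$ between consecutive values of $n$. The constant terms differ by at most 4. Therefore
$$3t^2+14t\ \ge\ \Lambda(n)-\Lambda(n-t)\ \ge\ nt-\frac{t^2}2-\frac{nt}2+2t-4.$$
It follows that $n\le7t+32\le807\sqrt n+1544$, which is false for $n\ge10^6$. ∎

## 8. Two branching examples

For the $r$-regular tree and the lattice graph, [BG] proved
$$\limsup_{n\to\infty}\frac{\mu_n(\mathbb T_r)}{n^2}\ge\frac12+\frac{(r-2)^2}{2r^2},\qquad\mu_n(\mathbb Z^\ell)=\Omega(n^{3-1/\ell}),$$
and asked whether these bounds are tight. Neither is.

**Proposition 6.** *For $r\ge3$, $\mu_n(\mathbb T_r)=(1-o(1))n^2$. For $\ell\ge2$, $\mu_n(\mathbb Z^\ell)=\Theta(n^3)$.*

*Proof.* Midpoints in a tree are unique, so $\mu_n(\mathbb T_r)\le n^2$. Fix $j\ge1$ and take the ball of radius $j$ about a root. Place the remaining points at one large common depth, spread evenly among the $N=r(r-1)^{j-1}$ subtrees rooted at depth $j$. Two such points in different subtrees have their midpoint in the ball. So $T\ge(1-1/N-o(1))n^2$, and $j$ is arbitrary.

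In $\mathbb Z^2$, take the $3N$ points $(jN+i,\ jN-i)$ with $1\le i\le N$ and $j\in\{0,1,2\}$. Points with indices $j\ne j'$ are at graph distance $2N|j-j'|$. So there are at least $2N^3$ progressions. The upper bound $n^3$ is trivial. ∎

Applied to metric trees, the first statement shows that non-branching cannot be dropped from Theorem A, even asymptotically.
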